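\documentclass[oneside,a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\bar B}

\begin{document}
\title[Margulis lemma via Toponogov comparison]{Margulis lemma on Alexandrov spaces via Toponogov comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Margulis lemma, with an index bound depending only on the dimension, on Alexandrov $n$-spaces with curvature $\ge -1$. The theorem is due to S.~Xu and X.~Yao. The present proof needs no convergence of spaces, fibration theorem, gradient flow or structure theorem for groups. It has two steps:

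(1) The displacement of every isometry on a ball is controlled by its displacement at a bounded number of points, however collapsed the ball is.

(2) As a consequence, in every non-trivial quotient of the group generated by small loops, a shortest non-trivial element has a bounded number of conjugates.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to give an elementary proof of the theorem below. As in \cite{KPT10}, we say that a group is \emph{$w$-nilpotent} when it has a nilpotent subgroup of index at most $w$. Open and closed metric balls are written $B_r(p)$ and $\cB_r(p)$.

\begin{theorem}[Generalized Margulis Lemma, \cite{XY19}]\label{thm-margulis}
For every $n\ge 1$ there exist $\epsilon(n),w(n)>0$ with the following property. Let $X$ be an Alexandrov $n$-space with curvature $\ge -1$, let $p\in X$, and let $0<\epsilon\le\epsilon(n)$. Then the image of $\pi_1(B_\epsilon(p),p)$ in $\pi_1(B_1(p),p)$ is $w(n)$-nilpotent.
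\end{theorem}

As in \cite{XY19}, the space $X$ need only be locally complete, provided that $B_1(p)$ is relatively compact.

The classical lemma of Margulis and Heintze concerns manifolds with a two-sided curvature bound (cf.\ \cite{Gr78}). Under a lower bound alone, a nilpotent subgroup of finite index was found by Fukaya--Yamaguchi \cite{FY92} for manifolds and by Yamaguchi \cite{Ya96} for Alexandrov spaces. Kapovitch--Petrunin--Tuschmann \cite{KPT10} bounded the index for almost nonnegatively curved manifolds. Building on their method, Xu--Yao \cite{XY19} proved Theorem \ref{thm-margulis} by an iterated blow-up of a contradicting sequence. Their proof uses the fibration theorems of Perelman and Yamaguchi, a homotopy lifting theorem, the gradient push and a generalized Bieberbach theorem.

Under a lower Ricci curvature bound, the uniform index bound is due to Kapovitch--Wilking \cite{KW11}. Deng, Santos-Rodr\'iguez, Zamora and Zhao \cite{DSZZ25} extended it to RCD spaces, for the image in $\pi_1(X)$. Both proofs rest on a rescaling theorem and on regularity estimates for flows. Another approach goes through the structure theorem for approximate groups of Breuillard--Green--Tao \cite{BGT12}, which by itself does not bound the index; see \cite[Appendix A]{CMS26} for a recent local statement obtained in this way.

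In place of these tools we use one estimate. For an isometry $h$, let $d_h(x)=d(x,hx)$ be its displacement function. Throughout the paper $\rho=10^{-4}$.

\begin{theorem}[Finite test set]\label{thm-test}
There are $m=m(n)$ and $L=L(n)$ with the following property. Let $Y$ be a length space that is locally an Alexandrov $n$-space with curvature $\ge -1$, and let $o\in Y$ be a point such that $\cB_{1/2}(o)$ is compact. Then there is a set $A\subset\cB_{\rho/2}(o)$ of at most $m$ points, containing $o$, such that every isometry $h$ of $Y$ satisfies
$$\max_{\cB_\rho(o)}d_h\le L\cdot\max_A d_h .$$
\end{theorem}

No lower volume bound is assumed, and there is no additive error. The estimate therefore applies to isometries of arbitrarily small displacement, which is why no blow-up is needed.

Here is how Theorem \ref{thm-margulis} follows. Let $\Gamma$ be the group generated by small loops, acting on the universal cover of $B_1(p)$, and put $\|h\|=\max_Ad_h$. By Theorem \ref{thm-test}, conjugation by a short word increases this norm by a factor of at most $L$. Let $z$ be a shortest element outside a normal subgroup $N$. Its conjugates by short words have norm $\le L\|z\|$, and two of them that differ modulo $N$ are at least $\|z\|$ apart. A packing argument then bounds the size of the conjugacy class of $zN$ by a number $D(n)$, independent of $N$. Hence a single subgroup of bounded index centralizes all such classes. Factoring them out one at a time gives a central series of that subgroup.

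\begin{remark}
Several ideas are borrowed. Bounding the distortion of short loops under conjugation and then counting is the strategy of \cite{KPT10}, followed in \cite{XY19}. The passage from short words to the whole group is the argument of \cite[Lemma 4.2.2]{KPT10}. Short bases are due to Gromov \cite{Gr78}, and the use of an element nearest to the identity goes back to the Bieberbach--Frobenius proof of Jordan's theorem. The chains in Definition \ref{def-chain} are a variant of the strainers of \cite{BGP92} and the frames of \cite{KPT10,XY19}. They are organized in a tree of bounded depth, in the spirit of \cite{Gr81}.

What appears to be new is Lemma \ref{lem-geodesic}, Theorem \ref{thm-test}, and the induction over conjugacy classes that replaces the filtration of $\Gamma$ by collapsing scales.
\end{remark}

Theorem \ref{thm-test} is proved in Section \ref{sec-displacement}. Section \ref{sec-margulis} reduces Theorem \ref{thm-margulis} to two claims, which are verified in Section \ref{sec-claims}. Since the cover of a ball is not complete, the Appendix recalls why Toponogov comparison holds near its base point.

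\section{Displacement of isometries}\label{sec-displacement}

\subsection{Comparison inequalities}
Let $(Y,o)$ be as in Theorem \ref{thm-test}, and put $W=\cB_{5\rho}(o)$. Distances are written $|xy|$ or $d(x,y)$. All geodesics are minimal, and $[xy]$ denotes a chosen geodesic from $x$ to $y$.

We use the following standard local facts (\cite{BGP92}, \cite[Chapter 10]{BBI01}). Adjacent angles add up to $\pi$. The three angles between three geodesics issuing from a point add up to at most $2\pi$. The number of geodesics issuing from a point with pairwise angles $\ge\theta>0$ is at most an integer $K(n,\theta)$. We put
$$K=K(n,\tfrac1{10}).$$
We also use Toponogov's theorem in its well-known local form; see the Appendix.

\begin{lemma}[Toponogov comparison]\label{lem-toponogov}
Any two points of $W$ are joined by a geodesic. In a triangle with vertices in $W$, each angle, and each distance from a vertex to a point of the opposite side, is at least the corresponding quantity for the comparison triangle in $\mathbb H^2$.
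\end{lemma}

It follows that for $x,y,z\in W$ and $\alpha=\measuredangle yxz$,
\begin{align}
|yz|&\le |xz|-|xy|\cos\alpha+\frac{|xy|^2}{|xz|},\label{eq-hinge1}\\
|yz|&\le |xz|-|xy|+2\alpha|xy|\qquad\text{if } |xy|\le|xz|.\label{eq-hinge2}
\end{align}
Indeed, it suffices to check these in $\mathbb H^2$. There the Hessian of $\dist_z^2$ is at most $4$ on $B_1(z)$, so $|yz|^2\le|xz|^2-2|xz||xy|\cos\alpha+2|xy|^2$. Together with $2|yz||xz|\le|yz|^2+|xz|^2$, this gives \eqref{eq-hinge1}. For \eqref{eq-hinge2}, join $y$ to $z$ by a circular arc centered at $x$ followed by a radial segment.

Now let $x\in W$, $r>0$ and $\lambda\ge1$. Sort the points of $W\cap\cB_r(x)$ by their distance from $x$, up to $r/(4\lambda)$, and by the direction of a geodesic from $x$, up to the angle $1/(4\lambda)$. By \eqref{eq-hinge2}, there is an integer $P(n,\lambda)$ such that
\begin{equation}\label{eq-packing}
W\cap\cB_r(x)\ \text{splits into at most $P(n,\lambda)$ sets of diameter}<r/\lambda .
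\end{equation}

\subsection{Displacement along a geodesic}
If $d_h(o)>2\rho$, then $d_h\le d_h(o)+2\rho\le 2d_h(o)$ on $\cB_\rho(o)$, so Theorem \ref{thm-test} is trivial for $h$. For the rest of this section, let $h$ be an isometry with $d_h(o)\le2\rho$. Then $h^{\pm1}$ maps $\cB_{3\rho}(o)$ into $W$. Put
$$u=\cosh d_h-1,\qquad M(x,r)=\max_{\cB_r(x)}u .$$

Given a geodesic $\gamma\subset\cB_{3\rho}(o)$ of length $\ell>0$ and $t\in[0,4]$, let $\gamma_t$ be its point at distance $s(t)$ from the initial point, where
$$\tanh s(t)=\tfrac t4\tanh\ell .$$
Thus $\gamma_0$ and $\gamma_4$ are the endpoints, and $s(t)\ge\tanh s(t)\ge t\ell/5$.

\begin{lemma}\label{lem-geodesic}
For $0\le t\le1$,
$$(1-t)^2\,u(\gamma_0)\le u(\gamma_t)+2t\,\bigl(u(\gamma_2)+u(\gamma_3)\bigr).$$
\end{lemma}

\begin{proof}
For $z\in W$ let $\varphi_z(t)=\cosh|z\gamma_t|/\cosh s(t)$. Along a unit speed line in $\mathbb H^2$, the hyperbolic cosine of the distance to a point is a linear combination of $\cosh s$ and $\sinh s$. So the analogue of $\varphi_z$ in $\mathbb H^2$ is affine in $t$, and it is at least $1/\cosh s(t)$. For $t_1<t_2<t_3$, Lemma \ref{lem-toponogov} applied to the triangle $z\gamma_{t_1}\gamma_{t_3}$ therefore gives
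\begin{equation}\label{eq-chord}
\frac1{\cosh s(t_2)}\le\frac{(t_3-t_2)\varphi_z(t_1)+(t_2-t_1)\varphi_z(t_3)}{t_3-t_1}\le\varphi_z(t_2).
\end{equation}
In particular $\varphi_z$ is concave. It is affine if $z\in\gamma$, and both inequalities are equalities if $z=\gamma_{t_2}$.

Consider the symmetric function
\begin{align*}
G(t,t')&=\frac{\cosh d(\gamma_t,h\gamma_{t'})+\cosh d(h\gamma_t,\gamma_{t'})-2\cosh d(\gamma_t,\gamma_{t'})}{2\cosh s(t)\cosh s(t')}\\
&=\frac{\varphi_{h\gamma_{t'}}(t)+\varphi_{h^{-1}\gamma_{t'}}(t)-2\varphi_{\gamma_{t'}}(t)}{2\cosh s(t')}.
\end{align*}
It is concave in each variable, and $G(t,t)=u(\gamma_t)/\cosh^2s(t)$. By \eqref{eq-chord},
$$0\le(t_3-t_2)\,G(t_1,t_2)+(t_2-t_1)\,G(t_2,t_3)\le(t_3-t_1)\,G(t_2,t_2).$$
Write $G_{ij}=G(i,j)$. The left inequality for the triples $(0,1,2)$, $(0,1,3)$, $(2,3,4)$, and the right one for $(1,2,3)$, $(1,3,4)$, give
\begin{align*}
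4G_{01}={}&2(G_{01}+G_{12})+(2G_{01}+G_{13})+2(G_{23}+G_{34})\\
&-2(G_{12}+G_{23})-(G_{13}+2G_{34})\\
\ge{}&-4G_{22}-3G_{33}.
\end{align*}
Hence $G_{01}\ge-u(\gamma_2)-u(\gamma_3)$. By concavity in each variable, for $0\le t\le 1$,
$$u(\gamma_t)\ge G(t,t)\ge(1-t)^2G_{00}+2t(1-t)G_{01}+t^2G_{11}.$$
Since $G_{00}=u(\gamma_0)$ and $G_{11}\ge0$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor-geodesic}
\textup{(i)} If $\cB_r(x)\subset\cB_{3\rho}(o)$, then $M(x,r)\le12\,M(x,0.9r)$.

\textup{(ii)} If $\gamma\subset\cB_{3\rho}(o)$ is a geodesic of length $\ell>0$ starting at $y$, then for all $z\in\gamma$ close to $y$,
$$u(y)-u(z)\le 30\,\frac{|yz|}{\ell}\,\max_\gamma u .$$
\end{corollary}

\begin{proof}
For (i), take a geodesic from a point of $\cB_r(x)$ to $x$ and apply Lemma \ref{lem-geodesic} with $t=\frac12$. The points $\gamma_{1/2},\gamma_2,\gamma_3$ lie in $\cB_{0.9r}(x)$ because $s(\frac12)\ge\ell/10$. For (ii), the lemma gives $u(\gamma_0)-u(\gamma_t)\le6t\max_\gamma u$, and $t\le5s(t)/\ell$.
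\end{proof}

\subsection{Proof of Theorem \ref{thm-test}}
We will bound the maximum of $u$ on a ball by its maxima on a bounded number of smaller balls. After a bounded number of repetitions these balls will be points. Fix the absolute constants
$$\delta=10^{-8},\qquad C=12^{\nu},\qquad\tau=\frac1{4000\,C}<\delta,$$
where $\nu$ is the least integer with $2\cdot(0.9)^{\nu}\le\delta$.

\begin{definition}\label{def-chain}
Let $[x_1y_1],\dots,[x_ky_k]$ be geodesics of lengths $r_i>0$, with $x_1=o$ and $r_1\le\rho$. Let $c_i\in[x_iy_i]$ be the point with $|x_ic_i|=r_i/10$. These geodesics form a \emph{chain} if
\begin{enumerate}
\item[(a)] $|c_ix_{i+1}|\le\delta r_i$ and $r_{i+1}\le\delta r_i$ for $i<k$;
\item[(b)] $|ex_j|\le|ey_j|+\frac12r_j$ for $i<j$ and $e\in\{x_i,y_i\}$.
\end{enumerate}
\end{definition}

By (a), $|c_ic_{i+1}|\le2\delta r_i$. Summing a geometric series, we get
\begin{equation}\label{eq-nested}
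\cB_{2\delta r_k}(c_k)\subset\cB_{3\delta r_i}(c_i)\qquad(1\le i\le k).
\end{equation}
The case $i=1$ shows that $\cB_{2\delta r_k}(c_k)\subset\cB_{\rho/2}(o)$. Hence $\cB_{2r_k}(c_k)\subset\cB_{3\rho}(o)$ for every chain, and the estimates above apply to all points and balls used below.

\begin{lemma}\label{lem-length}
A chain consists of at most $K$ geodesics.
\end{lemma}

Given a chain of $k$ geodesics and a point $x\in\cB_{\delta r_k}(c_k)$, let
$$E(x)=\bigl\{y\in\cB_{\tau r_k}(x):\ |ex|\le|ey|+\tfrac12|xy|\ \text{ for all } e\in\{x_i,y_i\}_{i=1}^k\bigr\}.$$
This set is compact and contains $x$. Put $R(x)=\max_{y\in E(x)}|xy|$. If $R(x)>0$, then appending a geodesic from $x$ to a farthest point of $E(x)$ gives a chain with $x_{k+1}=x$ and $r_{k+1}=R(x)$.

\begin{lemma}\label{lem-reduction}
For every chain of $k$ geodesics and every $x\in\cB_{\delta r_k}(c_k)$,
$$M(x,\tau r_k)\le M(x,R(x))+2000\,\tau\,M(x_k,r_k).$$
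\end{lemma}

We first derive the theorem from these two lemmas.

\begin{proof}[Proof of Theorem \ref{thm-test}]
For each chain, use \eqref{eq-packing} to choose a $\tau r_k$-dense subset $Z$ of $\cB_{\delta r_k}(c_k)$ with at most $P(n,1/\tau)$ points. By Corollary \ref{cor-geodesic}(i), applied $\nu$ times, and Lemma \ref{lem-reduction},
\begin{align*}
M(x_k,r_k)\le M(c_k,2r_k)&\le C\,M(c_k,\delta r_k)\le C\max_{x\in Z}M(x,\tau r_k)\\
&\le C\max_{x\in Z}M(x,R(x))+\tfrac12M(x_k,r_k).
\end{align*}
Therefore
\begin{equation}\label{eq-step}
M(x_k,r_k)\le2C\max_{x\in Z}M(x,R(x)).
\end{equation}

Start with the chain $[oy_1]$, where $y_1$ is a point of $\cB_\rho(o)$ farthest from $o$; thus $M(x_1,r_1)=M(o,\rho)$. For every chain obtained so far, treat each point $x$ of its set $Z$ as follows. If $R(x)=0$, put $x$ into $A$; in this case $M(x,R(x))=u(x)$. If $R(x)>0$, extend the chain at $x$ as described above; in this case $M(x,R(x))=M(x_{k+1},r_{k+1})$.

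By Lemma \ref{lem-length} the process stops after at most $K$ rounds. Finally add $o$ to $A$. The set $A$ lies in $\cB_{\rho/2}(o)$, has at most $m=P(n,1/\tau)^K+1$ points, and does not depend on $h$. Iterating \eqref{eq-step}, we obtain
$$M(o,\rho)\le(2C)^K\max_Au .$$
On $\cB_\rho(o)$ we have $d_h\le4\rho$, hence $\frac12d_h^2\le u\le d_h^2$. So the theorem holds with $L=(2C)^K$.
\end{proof}

\subsection{Proofs of Lemmas \ref{lem-length} and \ref{lem-reduction}}

\begin{proof}[Proof of Lemma \ref{lem-length}]
Let $q=c_k$. By \eqref{eq-nested}, $|qx_j|\le0.11r_j$ and $0.89r_j\le|qy_j|\le r_j$ for all $j$. Let $i<j$. Then $|qy_j|\le|qy_i|$, and by (b),
$$|y_iy_j|\ge|y_ix_j|-\tfrac12r_j\ge|qy_i|-0.61r_j\ge|qy_i|-0.7|qy_j| .$$
By \eqref{eq-hinge2}, $\measuredangle y_iqy_j\ge0.15$. Hence $k\le K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-reduction}]
Let $\Lambda=2000\,M(x_k,r_k)/r_k$. Since $\cB_{\tau r_k}(x)\subset\cB_{r_k}(x_k)$, we may assume $\Lambda>0$. Let $y$ be a maximum point of $u-\Lambda\dist_x$ on $\cB_{\tau r_k}(x)$. Then $M(x,\tau r_k)\le u(y)+\Lambda\tau r_k$, so it suffices to show that $y\in E(x)$.

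Suppose not. Then $y\ne x$, and $|ex|>|ey|+\frac12|xy|$ for an endpoint $e$ of some $[x_iy_i]$. Let $e'$ be the other endpoint, and fix geodesics from $y$ to $x$, $e$ and $e'$. We will see that $u-\Lambda\dist_x$ increases as we move from $y$ towards $e'$.

By \eqref{eq-nested}, $|yc_i|\le3\delta r_i$. Hence
$$|ye|,\,|ye'|\ge r_i/20,\qquad|ye|+|ye'|\le(1+6\delta)r_i .$$
By \eqref{eq-hinge1},
$$\cos\measuredangle xye<-\frac12+\frac{|xy|}{|ye|}\le-\frac12+20\delta,$$
so $\measuredangle xye>115^\circ$. Next let $q\in[ye']$ be the point with $|yq|=\sqrt\delta\,r_i$. By \eqref{eq-hinge1} again,
$$r_i\le|eq|+|qe'|\le(1+26\delta)\,r_i-\sqrt\delta\,r_i\,(1+\cos\measuredangle eye').$$
Thus $1+\cos\measuredangle eye'\le0.0026$, so $\measuredangle eye'>175^\circ$. The three angles at $y$ add up to at most $360^\circ$. Therefore $\measuredangle xye'<70^\circ$, and $\cos\measuredangle xye'>\frac13$.

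Let $z\ne y$ be a point of $[ye']$ sufficiently close to $y$. By \eqref{eq-hinge1},
$$|xz|\le|xy|-\tfrac13|yz| ,$$
and in particular $z\in\cB_{\tau r_k}(x)$. The initial part of $[ye']$ of length $r_k/20$ lies in $\cB_{r_k}(x_k)$. Applying Corollary \ref{cor-geodesic}(ii) to it, we get
$$u(y)-u(z)\le600\,\frac{|yz|}{r_k}\,M(x_k,r_k)<\tfrac13\Lambda|yz| .$$
Hence $u(z)-\Lambda|xz|>u(y)-\Lambda|xy|$, contrary to the choice of $y$.
\end{proof}

\section{The Margulis lemma}\label{sec-margulis}

\subsection{A norm on the group of small loops}
Alexandrov spaces are locally contractible \cite{Pe94}, so $B_1(p)$ has a simply connected cover $(Y,o)\to(B_1(p),p)$. Give $Y$ the length metric for which the covering map is a local isometry.

The $1$-Lipschitz paths $[0,\frac34]\to X$ starting at $p$ form a compact family. The endpoints of their lifts from $o$ therefore form a compact set, and this set contains $\cB_{1/2}(o)$. So Theorem \ref{thm-test} applies to $(Y,o)$. Let $A$, $m$ and $L$ be given by that theorem, and put
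$$D=P(n,L)^m,\qquad\epsilon(n)=\frac{\rho}{6D},\qquad w(n)=(D!)^{(D!)^K}.$$

Let $0<\epsilon\le\epsilon(n)$, and let $\Gamma$ be the image of $\pi_1(B_\epsilon(p),p)$ in $\pi_1(B_1(p),p)$. It acts on $Y$ freely and isometrically, with closed discrete orbits. For $g\in\Gamma$ define
$$\|g\|=\max_{a\in A}d(a,ga).$$
Since $o\in A\subset\cB_{\rho/2}(o)$,
\begin{equation}\label{eq-norm}
d_g(o)\le\|g\|\le d_g(o)+\rho .
\end{equation}
In particular $\|g\|>0$ for $g\ne1$, and only finitely many elements have norm $\le2\rho$.

\subsection{Proof of Theorem \ref{thm-margulis}}
The following statements are proved in the next section.

\begin{claim}\label{claim}
\textup{(A)} $\Gamma$ is generated by at most $K$ elements, each of which moves $o$ by at most $3\epsilon$.

\textup{(B)} Let $N\ne\Gamma$ be a normal subgroup of $\Gamma$. Then $\Gamma\setminus N$ has an element $z$ of least norm. It satisfies $\|z\|\le2\rho$, and $zN$ has at most $D$ conjugates in $\Gamma/N$.
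\end{claim}

\begin{proof}[Proof of Theorem \ref{thm-margulis}]
Let $\Gamma_0$ be the intersection of the kernels of all homomorphisms from $\Gamma$ to the symmetric group on $D$ letters. By (A) there are at most $(D!)^K$ such homomorphisms, so $[\Gamma:\Gamma_0]\le w(n)$. Whenever $\Gamma$ acts on a set of at most $D$ elements, $\Gamma_0$ acts trivially.

Put $N_0=\{1\}$. If $N_{i-1}\ne\Gamma$, let $z_i$ be given by (B) for $N=N_{i-1}$, and let $N_i$ be the smallest normal subgroup of $\Gamma$ containing $N_{i-1}$ and $z_i$. The $z_i$ are distinct and have norm $\le2\rho$, so $N_l=\Gamma$ for some $l$.

The group $N_i/N_{i-1}$ is generated by the conjugacy class of $z_iN_{i-1}$ in $\Gamma/N_{i-1}$. By (B), $\Gamma_0$ acts trivially on this class. Hence
$$[\Gamma_0,N_i]\subset N_{i-1}\qquad(1\le i\le l).$$
Thus the subgroups $\Gamma_0\cap N_i$ form a central series of $\Gamma_0$, and $\Gamma_0$ is nilpotent.
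\end{proof}

\begin{remark}
The constants $\epsilon(n)$ and $w(n)$ are computable, and the nilpotency class is bounded as well. Indeed, for $i<j$ we have $\|z_i^{-1}z_j\|\ge\|z_j\|\ge\|z_i\|$. So for some $a\in A$ the distance $d(z_ia,z_ja)$ is at least $d(a,z_ia)$ and $d(a,z_ja)$. By \eqref{eq-hinge2}, geodesics from $a$ to $z_ia$ and $z_ja$ make an angle $\ge\frac12$. The directions at each $a$ split into at most $K$ sets of diameter $<\frac12$, and therefore $l\le K^m$. The argument does not give the bound $n$ on the nilpotency length obtained in \cite{KW11,DSZZ25}, which is not part of Theorem \ref{thm-margulis}.
\end{remark}

\section{Proofs of Claims (A) and (B)}\label{sec-claims}

\begin{proof}[Proof of \textup{(A)}]
This is Gromov's short basis argument. Cut a loop at $p$ in $B_\epsilon(p)$ into arcs, each lying in a ball of radius $<\epsilon/2$ that is contained in $B_\epsilon(p)$ and whose loops are null-homotopic in $B_1(p)$. Replace each arc by a broken geodesic through the center of its ball, and join the division points to $p$ by geodesics. This shows that $\Gamma$ is generated by elements that move $o$ by at most $3\epsilon$.

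As long as $\langle s_1,\dots,s_{j-1}\rangle\ne\Gamma$, choose $s_j\in\Gamma$ outside this subgroup with $d(o,s_jo)$ minimal. Then $0<d(o,s_jo)\le3\epsilon$, and for $i<j$,
$$d(s_io,s_jo)=d(o,s_i^{-1}s_jo)\ge d(o,s_jo)\ge d(o,s_io).$$
By \eqref{eq-hinge2}, geodesics from $o$ to the points $s_jo$ make pairwise angles $\ge\frac12$. So there are at most $K$ of them.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $S$ consist of the generators from (A), their inverses and $1$, and let $S^j$ be the set of products of $j$ elements of $S$. Some $s\in S$ lies outside $N$, and $\|s\|\le3\epsilon+\rho\le2\rho$ by \eqref{eq-norm}. So $z$ exists, and $\mu=\|z\|$ satisfies $0<\mu\le2\rho$. Put
$$T_j=\{gzg^{-1}N:\ g\in S^j\}\subset\Gamma/N .$$

We first show that $\#T_D\le D$. Let $g\in S^D$ and $v=gzg^{-1}$. Since $d_g(o)\le3\epsilon D\le\rho/2$, we have $g^{-1}A\subset\cB_\rho(o)$. By Theorem \ref{thm-test},
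$$d(a,va)=d_z(g^{-1}a)\le L\mu\qquad\text{for all } a\in A .$$
Also $d_z(g^{-1}a)\le d_z(o)+2\rho\le4\rho$. Hence $va\in W\cap\cB_{L\mu}(a)$.

For each $a\in A$, use \eqref{eq-packing} to split $W\cap\cB_{L\mu}(a)$ into at most $P(n,L)$ pieces of diameter $<\mu$. Assign to $v$ the list of the pieces containing the points $va$, $a\in A$. There are at most $P(n,L)^m=D$ lists. If two such conjugates $v,v'$ have the same list, then
$$\|v^{-1}v'\|=\max_{a\in A}d(va,v'a)<\mu,$$
and so $v^{-1}v'\in N$ by the minimality of $\mu$. This proves $\#T_D\le D$.

Since $\{zN\}=T_0\subset T_1\subset\dots\subset T_D$, we have $T_j=T_{j+1}$ for some $j<D$. Then $T_j$ is invariant under conjugation by $S$, hence by $\Gamma$. It is therefore the whole conjugacy class of $zN$, and it has at most $D$ elements.
\end{proof}

\section{Appendix on Toponogov comparison}

Lemma \ref{lem-toponogov} holds because the proof of the globalization theorem is local. Nothing here is new: we follow the argument of \cite{LS13} and \cite{AKP24}, keeping track of where it takes place.

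\begin{proof}[Proof of Lemma \ref{lem-toponogov}]
Since $\cB_{1/2}(o)$ is compact, any two points of $\cB_{1/10}(o)$ are joined by a geodesic. The \emph{size} of a hinge $([xa],[xb])$ is $|xa|+|xb|$. Its \emph{model side} is the distance between the endpoints of a hinge in $\mathbb H^2$ with the same side lengths and angle. Call the hinge \emph{bad} if its model side is less than $|ab|$, or equivalently if its angle is less than the comparison angle.

\textbf{Step 1.} Let $H_0$ be a bad hinge of size $\ell\le25\rho$, with vertex $x_0\in\cB_{1/20}(o)$ and endpoints $a,b$. We show that there is a bad hinge of size $\le\frac23\ell$ with vertex in $\cB_\ell(x_0)$.

Suppose not. We construct bad hinges $H_i$ with endpoints $a,b$ and vertices $x_i$, whose sizes $\sigma_i$ and model sides $t_i$ do not increase. Given $H_i$, we have $2|x_0x_i|\le\sigma_0+\sigma_i\le2\ell$, and hence $\sigma_i>\frac23\ell$. Name the endpoints so that $|x_ia|\le|x_ib|$, and take $x_{i+1}\in[x_ib]$ with $|x_ix_{i+1}|=\ell/12$. As $H_i$ is bad, $x_{i+1}\ne a$. Let $H_{i+1}$ consist of a geodesic $[x_{i+1}a]$ and of $[x_{i+1}b]\subset[x_ib]$. Then
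\begin{equation}\label{eq-excess}
\sigma_i-\sigma_{i+1}=|ax_i|+|x_ix_{i+1}|-|ax_{i+1}|\ge0 ,
\end{equation}
so $x_{i+1}\in\cB_\ell(x_0)$ as well. The hinges of the triangle $ax_ix_{i+1}$ at $x_i$ and $x_{i+1}$ have size $\le\frac\ell2+\frac\ell6=\frac23\ell$, so they are not bad. In the comparison triangle $\tilde a\tilde x_i\tilde x_{i+1}$, extend the side $[\tilde x_i\tilde x_{i+1}]$ beyond $\tilde x_{i+1}$ to a point $\tilde b$ with $|\tilde x_i\tilde b|=|x_ib|$. Since the adjacent angles at $x_{i+1}$ add up to $\pi$, we get $t_i\ge|\tilde a\tilde b|\ge t_{i+1}$. In particular $H_{i+1}$ is bad.

As $i\to\infty$, the quantity \eqref{eq-excess} tends to $0$, while $|x_ix_{i+1}|=\ell/12$ and $2|ax_i|\ge\sigma_i-t_i\ge|ab|-t_0>0$. So the comparison angle at $\tilde x_i$ tends to $\pi$, and hence so does the angle of $H_i$. Thus $\sigma_i-t_i\to0$, a contradiction.

\textbf{Step 2.} Suppose there is a bad hinge of size $\le25\rho$ with vertex in $\cB_{10\rho}(o)$. Iterating Step 1 gives bad hinges whose sizes tend to $0$ and whose vertices converge in $\cB_{85\rho}(o)$. This contradicts the local curvature bound.

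The sides of a triangle with vertices in $W$ have length $\le10\rho$ and lie in $\cB_{10\rho}(o)$. So angle comparison holds for its three hinges, and for the two hinges formed at an interior point of a side by a geodesic to the opposite vertex. Distance comparison now follows from Alexandrov's lemma \cite[Lemma 4.3.3]{BBI01}.
\end{proof}

\end{document}
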